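\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cJ}{\mathcal J}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle f\rangle_{#1}}

\begin{document}
\title[Oscillatory integrals without a curvature condition]
{Oscillatory integrals related to restriction to curves: endpoint bounds without a curvature condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the curvature hypothesis from the endpoint theorem of Bak, Oberlin and Seeger on oscillatory integral operators associated with curves in $\R^d$, $d\ge3$. Their weak type $(q_d,q_d)$ bound holds for every smooth phase once the kernel is damped by a power $\beta>1/q_d$ of the torsion. The amplitude need only be measurable in the space variable and of bounded $\rho$-variation, $\rho<q_d/d$, along the curve. Both ranges are exact. For the invariant damping exponent we prove sharp $L^p\to L^q$ bounds for all analytic phases, uniformly for polynomials of a given degree, and we determine the loss at the endpoint.
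\end{abstract}
\maketitle

\section{Introduction}

For a smooth real phase $\phi$ on $\R^d\times\R$, $d\ge2$, and $\la>0$ let
\[
T_\la f(x)=\int e^{i\la\phi(x,t)}a(x,t)f(t)\,dt .
\]
The size of this operator is governed by the torsion of the curves $t\mapsto\nabla_x\phi(x,t)$,
\[
\tau(x,t)=\det\big(\partial_t\nabla_x\phi,\ \partial_t^2\nabla_x\phi,\ \dots,\ \partial_t^d\nabla_x\phi\big).
\]
Throughout the paper
\begin{equation}\label{line}
n=\frac{d(d+1)}2,\qquad q_d=n+1,\qquad \frac1p+\frac nq=1,\qquad q_d\le q<\infty .
\end{equation}
Thus $p\le q$, with equality exactly when $q=q_d$.

Suppose that $a\in C_0^\infty$ and that $\tau\ne0$ on its support. Then $\|T_\la\|_{L^p\to L^q}\lc\la^{-d/q}$ for $q>q_d$. This is due to H\"ormander \cite{H} for $d=2$ and to Bak and Lee \cite{BL} for $d\ge3$; the case $\phi=\langle x,\gamma(t)\rangle$ is Drury's restriction theorem \cite{D}. Bak, Oberlin and Seeger \cite{BOS} reached the endpoint for $d\ge3$. They proved
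\begin{equation}\label{bos}
\|T_\la\|_{L^{q_d}\to L^{q_d,\infty}}\lc\la^{-d/q_d},
\end{equation}
and an $L^{q_d}$ bound with the sharp extra factor $(\log\la)^{1/q_d}$. Their endpoint restriction theorem for the moment curve follows from \eqref{bos} by duality and scaling.

When $\tau$ has zeros one studies the damped operators
\[
T^\beta_\la f(x)=\int e^{i\la\phi(x,t)}|\tau(x,t)|^\beta a(x,t)f(t)\,dt .
\]
For $\beta=1/q$ the $L^p\to L^q$ inequality is invariant under changes of variables in $x$ and in $t$. If $\phi=\langle x,\gamma(t)\rangle$ it is the restriction inequality for affine arclength measure. For $q>q_d$ that inequality was proved by Sj\"olin \cite{Sj} for convex plane curves, in \cite{BOS} for monomial curves, and by Stovall \cite{St} for polynomial curves, following Dendrinos and Wright \cite{DW}. Endpoint bounds for monomial curves and for simple polynomial curves are in \cite{BOS3}. Chen, Fan and Wang \cite{CFW} and Jesurum \cite{J} treat smooth curves, with a loss in the exponents or in the damping. For phases which are nonlinear in $x$ there is the damping theorem of Phong and Stein \cite{PS} for $d=1$, and there are decay estimates for special degenerate phases when $d=2$; see \cite{X} and its references. We know of no published sharp bound on the line \eqref{line} for general phases with vanishing torsion.

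Our first result extends \eqref{bos} to all smooth phases. Let $Q=(-1,1)^{d+1}$. For $\rho\ge1$ put
\[
\|b\|_{V^\rho}=\sup|b|+\sup_{t_0<t_1<\dots}\Big(\sum_j|b(t_{j+1})-b(t_j)|^\rho\Big)^{1/\rho},
\]
and let $\fA_\rho$ be the class of Borel functions $a$ on $\R^{d+1}$ with $\|a(x,\cdot)\|_{V^\rho}\le1$ for every $x$. No regularity in $x$ is required.

\begin{theorem}\label{smooth}
Let $\phi\in C^\infty(\R^{d+1})$ be real, $\beta>1/q$ and $1\le\rho<q/d$. Then, uniformly in $\la>0$ and in $a\in\fA_\rho$ vanishing outside $Q$,
\begin{align}
\|T^\beta_\la\|_{L^{q}\to L^{q,\infty}}&\le C\la^{-d/q}&&\text{if } d\ge3,\ q=q_d,\label{weak}\\
\|T^\beta_\la\|_{L^{p}\to L^{q}}&\le C\la^{-d/q}&&\text{if } d\ge2,\ q>q_d.\label{strong}
\end{align}
Both statements become false if $\beta\le1/q$, and also if $\rho\ge q/d$.
\end{theorem}

If $\tau\neq0$, the damping factor can be absorbed in the amplitude and we recover \eqref{bos}. The theorem says more than \eqref{bos} even for the moment curve. Taking for $a(x,\cdot)$ the indicator function of an interval that depends on $x$, and rescaling, we get
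\[
\Big\|\sup_I\Big|\int_Ie^{i(x_1t+\dots+x_dt^d)}f(t)\,dt\Big|\,\Big\|_{L^{q_d,\infty}(\R^d)}\le C\|f\|_{L^{q_d}(\R)},\qquad d\ge3 .
\]
The Christ--Kiselev lemma \cite{CK} does not give this, since the two exponents are equal.

We turn to the invariant exponent $\beta=1/q$. It is excluded in Theorem \ref{smooth} because of phases that oscillate infinitely often. Away from the endpoint it is allowed for large classes of phases that do not.

\begin{theorem}\label{tame}
Let $d\ge2$, $q>q_d$, $1\le\rho<q/d$ and $a\in\fA_\rho$. If $\phi$ is a real polynomial on $\R^{d+1}$ of degree at most $N$, then
\[
\|T_\la^{1/q}\|_{L^p(\R)\to L^q(\R^d)}\le C(d,N,q,\rho)\,\la^{-d/q}.
\]
The same bound holds, with a constant depending on $\phi$, if $\phi$ is real analytic near $\overline Q$ and $a$ vanishes outside $Q$. More generally, it holds uniformly for any family of smooth phases on open sets $\Omega$ which is definable in a polynomially bounded o-minimal structure, if $a$ has compact support in $\Omega$.
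\end{theorem}

The last class contains rational and algebraic phases with singularities. One would expect \eqref{weak} to hold with $\beta=1/q_d$ for analytic phases. This is false, and the next theorem gives the exact substitute.

\begin{theorem}\label{endpt}
Let $d\ge3$, $q=q_d$ and $1\le\rho<q/d$. Let $\phi$ be real analytic near $\overline Q$, and let $a\in\fA_\rho$ vanish outside $Q$.

(i) $\|T^{1/q}_\la\|_{L^q\to L^q}\le C(\log(2+\la))^{1/q}\la^{-d/q}$.

(ii) If $w(t)\le|\tau(x,t)|\le Rw(t)$ on $Q$ for some function $w$ and some $R\ge1$, then
\[
\|T^{1/q}_\la\|_{L^q\to L^{q,\infty}}\le C(\log 2R)^{1/q}\la^{-d/q}.
\]
For polynomial $\phi$ this constant depends only on $d$, $\rho$ and the degree.

(iii) There is a polynomial $\phi$ such that, for $a=\chi_Q$ and large $\la$,
\[
\|T^{1/q}_\la\|_{L^\infty\to L^{q,\infty}}\ge c(\log\la)^{1/q}\la^{-d/q}.
\]
\end{theorem}

We do not know whether (i) holds for $d=2$, nor whether polynomial boundedness is needed in Theorem \ref{tame}.

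The proofs do not use the offspring curves of \cite{D,BOS}. For each $x$ we dominate the operator by a sum over a thin family of intervals depending on $x$. A $d$-linear estimate covers the set where one term is large by a few curved boxes. If many terms are large, then two of the intervals are far apart, and the corresponding boxes have a small intersection.

\medskip
{\it Structure of the paper.} In \S\ref{prelim} we list geometric conditions on a phase and state the estimates which they imply. These are proved in \S\ref{weaksec} (weak type) and \S\ref{strongsec} (strong type). All lower bounds are in \S\ref{lower}. The conditions are verified for Theorems \ref{tame} and \ref{endpt} in \S\ref{tamesec}, and for Theorem \ref{smooth} in \S\ref{smoothsec}. An appendix contains two lemmas on definable families.

\medskip
{\it Acknowledgement of sources.} The decomposition in \S\ref{weaksec} is a form of the broad--narrow argument of Bourgain and Guth \cite{BG}, which Ham and Lee \cite{HL} adapted to curves. The use of $d$-linear $L^2$ estimates comes from \cite{Ch,D,BL}. Acharyya \cite{A} observed that for the moment curve, $d\ge 3$, the overlaps of dual boxes of a single scale are summable. Inequality \eqref{two} is a weak relative of the Jacobian bounds in \cite{DM,DW}. For an earlier use of o-minimality for oscillatory integrals see \cite{BGZZ}.

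\section{Preliminaries}\label{prelim}

{\bf Admissible phases.} For a bounded interval $I$ with center $t_I$ let
\[
\pi_I(x)=\big(|I|^j\partial_t^j\phi(x,t_I)\big)_{j=1}^d,\qquad v_I(x)=|\det D\pi_I(x)|=|I|^n|\tau(x,t_I)| .
\]
The preimages of unit balls under $\pi_I$ are the curved boxes mentioned above. Write $I\vee J$ for the convex hull of $I\cup J$, and put
\[
\Delta(I,J)=\frac{|I\vee J|^2}{|I||J|},\qquad P_y(s)=\sum_{j=1}^d\frac{y_js^{j-1}}{(j-1)!}\quad(y\in\R^d).
\]

\medskip
{\bf Definition.} Let $\Omega\subset\R^{d+1}$ be open, with sections $\Omega_x\subset\R$. Let $\phi\in C^\infty(\Omega)$ be real with $\tau\ne0$ on $\Omega$, and let $C_0\ge2$ be an integer. We call $\phi$ {\it $C_0$-admissible} on $\Omega$ if there are nonempty sets $S_x\supset\partial\Omega_x$, with at most $C_0$ elements, such that the sets
\[
X_I(\Lambda)=\{x:\ I\subset\Omega_x,\ \dist(I,S_x)\ge\Lambda|I|\},\qquad\Lambda\ge2,
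\]
are Borel and the following conditions hold. We write $\delta_x(t)=\dist(t,S_x)$.

\smallskip
(H1) $|\partial_t\tau(x,t)|\le C_0|\tau(x,t)|/\delta_x(t)$ for $t\in\Omega_x\setminus S_x$.

\smallskip
(H2) Each $X_I(\Lambda)$ is a union of at most $C_0$ sets with the following property. For $x,x'$ in the same set, let $y=\pi_I(x)-\pi_I(x')$ and $\psi(s)=\phi(x,t_I+|I|s)-\phi(x',t_I+|I|s)$. Then
\[
\|\psi'-P_y\|_{C^{d+1}[-1,1]}\le C_0\Lambda^{-1/2}|y| .
\]

(H3) There are Borel functions $v_{I,J}\ge0$ on $X_I(2)\cap X_J(2)$ such that, for any balls $U,U'$ of the same radius $R$,
\[
\int_{X_I(2)\cap\pi_I^{-1}U}v_I\,dx\le C_0R^d,\qquad
\int_{X_I(2)\cap X_J(2)\cap\pi_I^{-1}U\cap\pi_J^{-1}U'}v_{I,J}\,dx\le C_0R^d .
\]

(H4) Let $I_1,\dots,I_{C_0}$ be distinct intervals with $x\in X_{I_i}(2)$, and suppose that $\Delta(I_i,I_j)\ge L\ge1$ for $i\ne j$. Then two of them satisfy, at $x$,
\[
v_{I,J}\ge C_0^{-1}L^{1/C_0}(v_Iv_J)^{1/2}.
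\]

We call $\phi$ {\it strongly $C_0$-admissible} if (H4) holds in the following stronger form.

\smallskip
(H4$^*$) Among any $C_0$ distinct intervals with $x\in X_{I_i}(2)$, two satisfy
\[
v_{I,J}\ge C_0^{-1}\Delta(I,J)^{(d-1)/2}(v_Iv_J)^{1/2}.
\]

\begin{proposition}\label{main}
Let $\phi$ be $C_0$-admissible on $\Omega$, $1\le\rho<q/d$ and $a\in\fA_\rho$. Let $f$ be bounded with compact support, and suppose that the integrals
\[
Tf(x)=\int_{\Omega_x}e^{i\phi(x,t)}|\tau(x,t)|^{1/q}a(x,t)f(t)\,dt
\]
converge absolutely. In (i) and (ii) assume also that $d\ge3$, $q=q_d$, and that $\phi$ is strongly $C_0$-admissible.

(i) If $w(t)\le|\tau(x,t)|\le Rw(t)$ on $\Omega$, then $\|Tf\|_{q,\infty}\lc(\log2R)^{1/q}\|f\|_q$.

(ii) If $\Omega\subset Q$, then $\|Tf\|_q\lc(\log(2+\sup_\Omega|\tau|))^{1/q}\|f\|_q$.

(iii) If $d\ge2$ and $q>q_d$, then $\|Tf\|_q\lc\|f\|_p$.

\noindent The constants depend only on $C_0$, $d$, $q$ and $\rho$.
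\end{proposition}

Admissibility is preserved when $\phi$ is replaced by $\la\phi$ and $v_{I,J}$ by $\la^dv_{I,J}$. The torsion then becomes $\la^d\tau$, which accounts for the factor $\la^{-d/q}$ in the theorems.

\medskip
{\bf Definable families.} We refer to \cite{vdD,vdDM} for o-minimal structures on the real field. Such a structure is {\it polynomially bounded} if every definable function of one variable is $O(R^C)$ as $R\to\infty$, for some $C$. The semialgebraic sets form one example. The globally subanalytic sets form another, and in it every function analytic near $\overline Q$ is definable on $Q$.

We use cell decomposition with parameters and two of its consequences. The members of a definable family of sets have a bounded number of components. The members of a definable family of functions of one variable have a bounded number of intervals of monotonicity.

We also need the theorem of Kurdyka and Parusi\'nski \cite[\S1]{KP}, in its version with parameters: {\it for each definable family of subsets of $\R^d$ there is an $M$ such that every member is a union of at most $M$ sets, within each of which any two points $y,y'$ are joined by a piecewise $C^1$ path of length at most $M|y-y'|$.}

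The next two lemmas are proved in the appendix. They refer to a polynomially bounded structure, and their constants are uniform over the family.

\begin{lemma}\label{logder}
Consider a definable family of smooth functions $g$ on open subsets of $\R$. There is a definable family of nonempty finite sets $S$, containing the boundaries of the domains, such that $|g'(t)|\le C|g(t)|/\dist(t,S)$ for $t\notin S$ in the domain of $g$.
\end{lemma}

\begin{lemma}\label{paths}
Consider a definable family of smooth maps $F$ from open subsets of $\R^d$ to $\R^d$, and of sets $X$ on which $\det DF\ne0$. Then $X$ is a union of at most $C$ sets with the following property: any two points $x,x'$ of one set are joined by a piecewise $C^1$ path in $X$ whose image under $F$ has length at most $C|F(x)-F(x')|$.
\end{lemma}

\section{Proof of Proposition \ref{main}: the weak type estimate}\label{weaksec}

The first two lemmas serve for all three parts of the proposition. In each case $q/d>\max\{2,p'\}$, and $\fA_\rho$ grows with $\rho$. So we may assume that $\rho>\max\{2,p'\}$. Put $r=\rho'$, so that $r<\min\{2,p\}$, and fix $\nu,\sigma,\bar\sigma$ with
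\[
d\rho<d\nu<\sigma<\bar\sigma<q .
\]
Let $K>2d$ be an integer, and put $\eps=\log(2d)/\log K$. We shall need $\eps$ to be small in terms of $C_0,d,q,\rho$. The number $\Lambda$ will be chosen large in terms of $K$. Implicit constants may depend on $K$ and $\Lambda$.

Let $\cD$ be the grid of half-open $K$-adic intervals, and write $X_I=X_I(\Lambda)$. Call $I\in\cD$ {\it good at $x$} if $x\in X_I$. The $K$ children of a good interval are good, and the maximal good intervals partition $\Omega_x\setminus S_x$. By (H1), on a good interval the function $|\tau(x,\cdot)/\tau(x,t_I)|^{1/q}$ is comparable to $1$ and has bounded variation.

Let $T_Jf=T(f\chi_J)$. For $x\in X_I$ arrange the numbers $|T_Jf(x)|$, $J$ a child of $I$, in decreasing order. Call the first $2d-2$ children {\it major}, and let $B_I(x)$ be the next number in the list. Let $\cT_x$ be the smallest family which contains the maximal good intervals and the major children of each of its members.

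\begin{lemma}\label{tree}
(i) $|Tf(x)|\le K\sum_{I\in\cT_x}B_I(x)$.

(ii) For $L\ge1$, each $I\in\cD$ contains $O(L^\eps)$ members of $\cT_x$ of length at least $|I|/L$.

(iii) There is a $C_1\ge 1$ such that any $m\ge C_1$ members of $\cT_x$ include $C_0$ intervals whose mutual values of $\Delta$ exceed $(m/C_1)^{1/(2\eps)}$.
\end{lemma}

\begin{proof}
For good $I$ we have $|T_If|\le KB_I+\sum_{J\text{ major}}|T_Jf|$. After $k$ iterations the remaining intervals have total length $((2d-2)/K)^k|I|$, which tends to zero. Summing over the maximal good intervals gives (i).

The parent of a maximal good interval $J$ lies within $\Lambda K|J|$ of $S_x$. Hence there are $O(1)$ maximal good intervals of each length. If $c_k$ is the number of members of $\cT_x$ in $I$ of length $K^{-k}|I|$, it follows that $c_0\le1$ and $c_k\le(2d-2)c_{k-1}+C$. Thus $c_0+\dots+c_k\lc(2d)^k=K^{\eps k}$, which is (ii).

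If $\Delta(I,J)\le L$, then $|I\vee J|\le L\min\{|I|,|J|\}$. So $|J|\ge|I|/L$, and $J$ lies in one of three intervals of $\cD$ of length comparable to $L|I|$. For given $I$ there are, by (ii), $O(L^{2\eps})$ such $J\in\cT_x$. Now (iii) follows by choosing the intervals one at a time.
\end{proof}

Put
\[
\av I=\Big(\frac1{|I|}\int_I|f|^r\Big)^{1/r},\qquad m_I=|I|^{1/p}\av I,
\]
and, using \eqref{line},
\[
A_I(x)=|\tau(x,t_I)|^{1/q}|I|\av I=m_Iv_I(x)^{1/q}.
\]
Clearly $B_I\lc A_I$ on $X_I$. After multiplying $a$ by a small constant we may write $B_I=\theta_IA_I$ with $0\le\theta_I\le1$. We set $\theta_I=0$ outside $X_I$, and also when $\av I=0$.

\begin{lemma}\label{cover}
If $\Lambda$ is large enough, then for $0<\theta\le1$ the set $\pi_I(\{\theta_I>\theta\})$ is covered by $O(\theta^{-d\nu})$ unit balls.
\end{lemma}

\begin{proof}
We use the variable $s$ given by $t=t_I+|I|s$, and put
\[
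\phi_x(s)=\phi(x,t),\quad g(s)=\frac{f(t)}{\av I},\quad b_x(s)=a(x,t)\Big|\frac{\tau(x,t)}{\tau(x,t_I)}\Big|^{1/q}.
\]
On $[-\frac12,\frac12)$ we have $\|g\|_r=1$ and $\|b_x\|_{V^\rho}\lc1$. If $\theta_I(x)>\theta$, take every other one of the first $2d-1$ children, counted from left to right. This gives intervals $J_1,\dots,J_d$, at mutual distances at least $1/K$ in the variable $s$, with
\begin{equation}\label{broad}
\prod_{i=1}^d\Big|\int_{J_i}e^{i\phi_x}b_xg\,ds\Big|>\theta^d .
\end{equation}
Fix $J_1,\dots,J_d$ and one of the sets in (H2); there are $O(1)$ choices. Let $Y$ be a finite collection of points of that set which satisfy \eqref{broad} and whose images under $\pi_I$ are $1$-separated. It suffices to show that $\#Y\lc\theta^{-d\nu}$.

Let $J_i^*$ be the $(3K)^{-1}$-neighborhood of $J_i$. Let $\chi_i\ge0$ be smooth, supported in $J_i^*$ and equal to $1$ on $J_i$. By Lagrange interpolation, $\max_i\inf_{J_i^*}|P_y|\ge c_K|y|$ for all $y$. Choose $\Lambda$ with $C_0\Lambda^{-1/2}\le c_K/2$. For $x,x'\in Y$ and $\psi,y$ as in (H2), we then have $|\psi'|\gc|y|$ on one of the $J_i^*$, and $\|\psi'\|_{C^{d+1}}\lc|y|$. Integration by parts gives
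\[
\Big|\prod_{i=1}^d\int e^{i\psi}\chi_i\,ds\Big|\lc(1+|\pi_I(x)-\pi_I(x')|)^{-d-1}.
\]
By the $TT^*$ argument and Schur's test, the operator
\[
UF(x)=\int_{J_1\times\dots\times J_d}e^{i(\phi_x(s_1)+\dots+\phi_x(s_d))}F(s_1,\dots,s_d)\,ds_1\cdots ds_d
\]
is bounded from $L^2$ to $\ell^2(Y)$. It is also bounded from $L^1$ to $\ell^\infty(Y)$, and hence from $L^{\nu'}$ to $\ell^\nu(Y)$.

To remove the amplitude, divide $J_i$ into $2^k$ equal intervals $H$, and let $E_k$ be the operator which averages over them. Put $E_{-1}=0$. Then $b_x=\sum_{k\ge0}(E_k-E_{k-1})b_x$ almost everywhere on $J_i$, with bounded partial sums. The $k$th term has the form $\sum_Hc_H\chi_H$. For $k\ge1$ the coefficient $|c_H|$ is at most the oscillation of $b_x$ on the preceding interval containing $H$. Thus $\sum_H|c_H|^\rho\lc1$ for every $k$.

Apply H\"older's inequality in each factor of \eqref{broad}. With $F=g\otimes\dots\otimes g$ we obtain
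\[
\theta^d\lc\sum_{k_1,\dots,k_d\ge0}\Big(\sum_{\mathbf H}|U(F\chi_{\mathbf H})(x)|^r\Big)^{1/r},\qquad x\in Y,
\]
where $\mathbf H=H_1\times\dots\times H_d$ runs over the boxes of generation $(k_1,\dots,k_d)$. Now take the $\ell^\nu(Y)$ norm. Since $\nu'<r<\nu$, the inequalities of Minkowski and H\"older give
\[
\theta^d(\#Y)^{1/\nu}\lc\sum_{k_1,\dots,k_d}\Big(\sum_{\mathbf H}\|F\chi_{\mathbf H}\|_{\nu'}^r\Big)^{1/r}
\le\sum_{k_1,\dots,k_d}2^{-(k_1+\dots+k_d)(\frac1{\nu'}-\frac1r)}\lc1 .\qedhere
\]
\end{proof}

For $I\in\cD$ put $\Theta_{I,I}=\theta_I$ and $F_{I,I}=\theta_I^\sigma v_I$. For $I\ne J$ put $\Theta_{I,J}=\theta_I\theta_J$ and $F_{I,J}=\Theta_{I,J}^\sigma v_{I,J}$. These functions are taken to be zero outside $X_I\cap X_J$. Decompose $\theta_I$ and $\theta_J$ dyadically and use Lemma \ref{cover} and (H3). Since $\sigma>d\nu$, we get
\begin{equation}\label{Fint}
\int F_{I,J}\,dx\lc1\qquad\text{for all } I,J\in\cD .
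\end{equation}

In the rest of this section $d\ge3$, $p=q=q_d$, and (H4$^*$) holds. The next lemma replaces a sum over $\cT_x$ by a single pair.

\begin{lemma}\label{pair}
Let $\eps$ be small enough. Let $\cT\subset\cT_x$ be finite and $\Sigma=\sum_{I\in\cT}B_I(x)>0$. There are $I,J\in\cT$, possibly equal, such that, at $x$ and with $\Delta=\Delta(I,J)$,
\begin{align}
\Sigma^q&\lc\Delta^{1/8}\,\Theta_{I,J}^{\bar\sigma}\min\{A_I,A_J\}^q,\label{p1}\\
\Theta_{I,J}^\sigma(v_Iv_J)^{1/2}&\lc\Delta^{-1}F_{I,J}.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
Let $\eta=(1-\bar\sigma/q)/3$. For $j\ge0$ list the $I\in\cT$ with $2^{-j-1}<\theta_I\le2^{-j}$ so that the values of $A_I$ decrease, say $A_{j,1}\ge A_{j,2}\ge\dots$. Since $\Sigma\le\sum_{j,m}2^{-j}A_{j,m}$, there are $j$ and $m$ with
\[
\Sigma\lc2^{-j(1-\eta)}m^2A_{j,m}.
\]
If $m\le C_12^{\eta j}$, then $\Sigma\lc2^{-j\bar\sigma/q}A_{j,m}$, and we take for $I=J$ the $m$th interval of the list.

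Otherwise apply Lemma \ref{tree}(iii) and (H4$^*$) to the first $m$ intervals. We get $I\ne J$ with $\Delta\gc m^{1/(2\eps)}$ for which \eqref{p2} holds, because $(d-1)/2\ge1$. Moreover $A_I,A_J\ge A_{j,m}$ and $2^j\le m^{1/\eta}$. Hence
\[
\Sigma^q\lc m^{2q}2^{2jq}\,\Theta_{I,J}^{\bar\sigma}A_{j,m}^q\le m^{2q(1+1/\eta)}\Theta_{I,J}^{\bar\sigma}\min\{A_I,A_J\}^q .
\]
This gives \eqref{p1} if $32q(1+1/\eta)\eps\le1$.
\end{proof}

The sum over pairs is controlled by the inequality
\begin{equation}\label{schur}
\sum_{I,J\in\cD}\Delta(I,J)^{-3/4}(\mu_I\mu_J)^{1/2}\lc\sum_{I\in\cD}\mu_I\qquad(\mu_I\ge0).
\end{equation}
To see this, note that $\sum_{|J|=h}|I\vee J|^{-3/2}\lc h^{-1}\max\{h,|I|\}^{-1/2}$. Therefore
\[
\sum_{|J|=h}\Delta(I,J)^{-3/4}|J|^{1/2}\lc|I|^{1/2}\min\{h/|I|,|I|/h\}^{1/4}.
\]
Sum over $h$ and apply Schur's test with the weights $|I|^{1/2}$.

\begin{proof}[Proof of Proposition \ref{main}(i)]
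Let $\alpha>0$ and $\gamma=\sigma/\bar\sigma<1$. Put
\[
\omega(z)=\min\{z,1/z\}^{1-\gamma},\qquad\zeta(z)=z\omega(z)=\min\{z^\gamma,z^{2-\gamma}\}.
\]
The function $\zeta$ is increasing, and $\zeta(zz')\ge\zeta(z)\zeta(z')$. Let
\[
z_I(x)=\alpha^{-q}A_I(x)^q,\qquad\mu_I=m_I^q\sup_{x\in X_I}\omega(z_I(x)),
\]
with $\mu_I=0$ if $X_I$ is empty or $m_I=0$. Then $\zeta(z_I)\le\alpha^{-q}\mu_Iv_I$ on $X_I$.

Suppose that $|Tf(x)|>\alpha$. By Lemma \ref{tree}(i) we can apply Lemma \ref{pair} with $\Sigma>\alpha/K$. By \eqref{p1}, both $z_I$ and $z_J$ are $\gc\Delta^{-1/8}\Theta_{I,J}^{-\bar\sigma}$. So $\zeta(z_I)$ and $\zeta(z_J)$ are $\gc\Delta^{-1/4}\Theta_{I,J}^{-\sigma}$. Using \eqref{p2} we find
\[
\alpha^q\lc\Delta^{1/4}\Theta_{I,J}^\sigma(\mu_I\mu_Jv_Iv_J)^{1/2}\lc\Delta^{-3/4}(\mu_I\mu_J)^{1/2}F_{I,J}(x).
\]
Sum the right side over all pairs and integrate in $x$. By \eqref{Fint} and \eqref{schur},
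\[
\alpha^q\,|\{|Tf|>\alpha\}|\lc\sum_I\mu_I=\int\sum_{I\ni t}\frac{\mu_I}{|I|}\,dt .
\]

Let $f_*=(M(|f|^r))^{1/r}$, where $M$ is the Hardy--Littlewood maximal operator. For $t\in I$ and $x\in X_I$ we have $\av I\le f_*(t)$ and
\[
z_I(x)=y\,\alpha^{-q}w(t)|I|^q\av I^q\quad\text{with } 1\lc y\lc R .
\]
Also $m_I^q=|I|\av I^q$, and $z\mapsto z\omega(cz)$ is increasing for every $c>0$. Hence
\[
\frac{\mu_I}{|I|}\le f_*(t)^q\sup_{1\lc y\lc R}\omega\big(y\,\alpha^{-q}w(t)|I|^qf_*(t)^q\big).
\]
The lengths of the intervals containing $t$ form a geometric progression. The sum of the right side over these intervals is therefore $\lc f_*(t)^q\log2R$. Since $r<q$, we have $\|f_*\|_q\lc\|f\|_q$, and the proof is complete.
\end{proof}

\section{Proof of the strong type bounds}\label{strongsec}

\begin{proof}[Proof of Proposition \ref{main}(ii)]
Let $\mu=2+\sup_\Omega|\tau|$, and take $\eps\le1/2$. All good intervals lie in $(-1,1)$. By Lemma \ref{tree}(ii), $\cT_x$ has $O(h^{-\eps})$ members of length $h$, and for each of them $B_I\lc\mu^{1/q}h^{1/q'}\|f\|_q$. Since $q\ge7$, the members shorter than $1/\mu$ contribute $O(\|f\|_q)$ to the sum in Lemma \ref{tree}(i). This is acceptable because $x$ ranges over a bounded set.

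Let $\Sigma(x)$ be the sum over the other members. By Lemma \ref{pair},
\[
\Sigma(x)^q\lc\sum_{I,J}\Delta(I,J)^{-3/4}(m_Im_J)^{q/2}F_{I,J}(x),
\]
where $|I|$ and $|J|$ lie in $[1/\mu,2]$. By \eqref{Fint} and \eqref{schur}, the integral of the right side is $\lc\sum_Im_I^q$. There are $O(\log\mu)$ lengths, and each contributes at most $\|f\|_q^q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}(iii)]
Let $\|f\|_p=1$, so that $m_I\le1$. If $m_I>\mu$ and $|I|=h$, then the integral of $|f|^r$ over the part of $I$ where $|f|>\mu h^{-1/p}/2$ is at least $\mu^rh^{1-r/p}/2$. Since $r<p$,
\[
\#\{I:m_I>\mu\}\lc\mu^{-r}\sum_hh^{r/p-1}\int_{|f|>\mu h^{-1/p}/2}|f|^r\lc\mu^{-p}.
\]
Thus $\cD_k=\{I:2^{-k-1}<m_I\le2^{-k}\}$ has $O(2^{kp})$ elements. By \eqref{Fint} the function
\[
G_k=\sum_{I\in\cD_k}F_{I,I}+2^{-kp}\sum_{I,J\in\cD_k}F_{I,J}
\]
satisfies $\int G_k\lc2^{kp}$.

Fix $x$ and $j,k\ge0$. Let $v_{(1)}\ge v_{(2)}\ge\dots$ be the values of $v_I(x)$ for those $I\in\cT_x\cap\cD_k$ with $2^{-j-1}<\theta_I(x)\le2^{-j}$. Clearly $v_{(m)}\lc2^{j\sigma}G_k$. For $m\ge C_1$, Lemma \ref{tree}(iii) and (H4) give two of the first $m$ intervals with
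\[
m^{1/(2\eps C_0)}v_{(m)}\lc v_{I,J}\lc2^{2j\sigma}F_{I,J}\le2^{2j\sigma+kp}G_k .
\]
Let $\vartheta=4qC_0\eps$. Choose $K$ so large that $\vartheta\le1$ and $(1+\vartheta)\max\{\sigma,p\}<q$. Then, for all $m$,
\[
v_{(m)}\lc2^{j\sigma}G_k\min\{1,2^{j\sigma+kp}m^{-1/(2\eps C_0)}\}\le2^{j\sigma+\vartheta(j\sigma+kp)}m^{-2q}G_k .
\]
Recall that $B_I=\theta_Im_Iv_I^{1/q}$. Summing over $m$ in Lemma \ref{tree}(i), and then taking norms, we obtain
\[
\|Tf\|_q\lc\sum_{j,k\ge0}2^{-j-k}\,2^{(1+\vartheta)(j\sigma+kp)/q}\lc1 .\qedhere
\]
\end{proof}

\section{Lower bounds}\label{lower}

In all examples $f=\chi_{(-1,1)}$.

\begin{proof}[Proof of Theorem \ref{endpt}(iii)]
Let $q=q_d$ and $k=q-2d+1=\frac{(d-1)(d-2)}2+1$, and put
\[
\phi(x,t)=x_1x_d^k\,(t-x_{d-1})+\sum_{j=2}^{d-2}x_j(t-x_{d-1})^j+x_d^d\,(t-x_{d-1})^d .
\]
The $j$th component of $\partial_t\nabla_x\phi$ is a polynomial in $t$ of degree $j-1$. The leading coefficients are nonzero multiples of $x_d^k,1,\dots,1,x_d^d,x_d^{d-1}$. Hence $\tau=c\,x_d^{q}$ with $c\ne0$.

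Let $|x_{d-1}|\le1/2$ and $\la^{-1/(2dk)}\le x_d<1$, and put $h=\la^{-1/d}x_d^{-1}$. The substitution $t=x_{d-1}+hs$ gives
\[
T_\la^{1/q}f(x)=c'\la^{-1/d}\int\exp\Big(i\Big(s^d+\sum_{j=1}^{d-2}\eta_js^j\Big)\Big)ds,
\]
where $\eta_1=\la x_1x_d^kh$ and $\eta_j=\la x_jh^j$ for $j\ge2$. The interval of integration contains $[-\frac1{2h},\frac1{2h}]$, and $h\le\la^{-1/(2d)}$. By van der Corput's lemma the tails of the integral are small, uniformly for $|\eta_j|\le1$. Also $\int_\R e^{is^d}ds\ne0$. So $|T_\la^{1/q}f(x)|\gc\la^{-1/d}$ if $\la$ is large and all $|\eta_j|\le c_0$, with $c_0$ small.

For fixed $x_d$ these conditions keep $x$ inside $(-1,1)^d$. They define a set of $(x_1,\dots,x_{d-1})$ of measure comparable to
\[
x_d^{-k}\prod_{j=1}^{d-2}(\la h^j)^{-1}=\la^{-d+q/d}x_d^{-1}.
\]
Integration in $x_d$ gives measure $\gc\la^{-d+q/d}\log\la$, as required.
\end{proof}

{\bf The damping exponent.} In the example just given $\tau$ is bounded and independent of $t$. So the example disproves \eqref{weak} for all $\beta\le1/q_d$.

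For \eqref{strong} take $a=\chi_Q$ and $\phi=g(x_1)t+x_2t^2+\dots+x_dt^d$, so that $\tau=cg'(x_1)$. The phase $\la\phi$ is small when $|g(x_1)|,|x_2|,\dots,|x_d|\le c_0/\la$. Hence
\[
\la^d\|T^\beta_\la f\|_q^q\gc\la\int_{\{|x_1|<1,\ |g(x_1)|\le c_0/\la\}}|g'(x_1)|^{\beta q}dx_1 .
\]
Let $g(x_1)=e^{-1/x_1^2}\sin(1/x_1)$ and $\beta\le1/q$. Each interval between consecutive zeros on which $|g|$ reaches $c_0/\la$ contributes $\gc1$ to the right side, which is therefore unbounded. The choice $g(x_1)=x_1^2$ shows that the damping exponent in Theorem \ref{tame} cannot be lowered either.

\medskip
{\bf The variation exponent.} Let $\phi=x_1t+\dots+x_dt^d$ and $\rho=q/d$. Rescale $x$ and let $\la\to\infty$. It then suffices to find $a\in\fA_\rho$ for which $\int_{-1}^1e^{i\phi}a\,dt$ has arbitrarily large norm on $\R^d$. We use the fact that $\|e^{-i\psi}\chi_I\|_{V^\rho}\lc M^{1/\rho}$ if $\psi$ has variation $O(M)$ on $I$ and $M\ge1$.

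For \eqref{strong} take $a=c(1+|x|)^{-1/\rho}e^{-i\phi}$ for $|t|<1$. The resulting function is a multiple of $(1+|x|)^{-d/q}$, which is not in $L^q$.

For \eqref{weak} let $0<\alpha\le h\le1/2$ and $M=(h/\alpha)^\rho$. Let $E_h$ be the set of $x$ for which
\[
\phi(x,t)=y_0+\sum_{j=1}^{d-2}y_j(t-s)^j+x_d(t-s)^d
\]
with $0<s<1/2$, with $|y_j|\le Mh^{-j}$ for $1\le j\le d-2$, and with $Mh^{-d}/2<x_d\le Mh^{-d}$. The map $(y_1,\dots,y_{d-2},s,x_d)\mapsto x$ is injective, and its Jacobian has modulus $d\,x_d$. So $|E_h|\approx M^dh^{-q_d}=\alpha^{-q_d}$.

On $E_h$ we have $x_d\approx\alpha^{-\rho}h^{\rho-d}$, and $\rho<d$ since $d\ge3$. We can therefore choose about $\log(1/\alpha)$ values of $h$ for which the $E_h$ are disjoint. For $x\in E_h$ let $a=cM^{-1/\rho}e^{-i\phi}\chi_{[s,s+h]}$. The integral then equals $c\alpha$ on a set of measure $\gc\alpha^{-q_d}\log(1/\alpha)$.

\section{Proof of Theorems \ref{tame} and \ref{endpt}}\label{tamesec}

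We remove the zeros of $\tau$ from $\Omega$; this does not change the operator. For fixed $x$ let $u(t)=\partial_t\nabla_x\phi(x,t)$, regarded as a row vector. The rows of $D\pi_I(x)$ are $|I|^ju^{(j-1)}(t_I)$, $j=1,\dots,d$. Theorem \ref{tame} follows from Proposition \ref{main}(iii), applied to $\la\phi$, and the next lemma.

\begin{lemma}\label{tameadm}
Let $d\ge2$. The phases in a family definable in a polynomially bounded o-minimal structure are $C_0$-admissible, with $C_0$ depending only on the family.
\end{lemma}

\begin{proof}
{\it The sets $S_x$ and (H1).} Let $W_i$ be the Wronskian of the first $i$ components of $u$, so that $W_d=\tau$, and put $W_0=1$. No $W_i$ vanishes on an interval. Otherwise the components would be linearly dependent on a subinterval, contradicting $\tau\ne0$. So each $W_i$ has boundedly many zeros.

Away from these zeros put $b_i=W_i'/W_i-W_{i-1}'/W_{i-1}$. The classical factorization of a linear differential operator \cite{Po} gives
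\[
(\partial_t-b_d)\cdots(\partial_t-b_1)u=0 .
\]
Let $S_x$ be the union of the sets which Lemma \ref{logder} provides for the functions $W_i$ and $b_i^{(l)}$, $0\le l<d$. Then (H1) holds, and $|b_i^{(l)}|\lc\delta_x^{-l-1}$ for $l\le d$. Expanding the equation, and differentiating it once, we obtain
\begin{equation}\label{fuchs}
u^{(k)}=\sum_{j=0}^{d-1}c_{kj}u^{(j)},\qquad|c_{kj}|\lc\delta_x^{\,j-k},\qquad k=d,\ d+1 .
\end{equation}

{\it Condition (H2).} Let $x\in X_I(\Lambda)$, $\xi\in\R^d$, and $h(s)=|I|\,u(t_I+|I|s)\cdot\xi$. By \eqref{fuchs},
\[
|h^{(d)}|+|h^{(d+1)}|\lc\Lambda^{-1}\sum_{j<d}|h^{(j)}|\qquad\text{on }[-1,1].
\]
The vector $(h(0),\dots,h^{(d-1)}(0))$ equals $D\pi_I(x)\xi$. Gronwall's inequality and Taylor's formula give
\begin{equation}\label{tangent}
\|h-P_{D\pi_I(x)\xi}\|_{C^{d+1}[-1,1]}\lc\Lambda^{-1}|D\pi_I(x)\xi| .
\end{equation}
Apply Lemma \ref{paths} to $\pi_I$ and $X_I(\Lambda)$, counting $I$ and $\Lambda$ among the parameters. Integrate \eqref{tangent} along the path from $x'$ to $x$, with $\xi$ its velocity. The functions $h$ integrate to $\psi'$, the polynomials integrate to $P_y$, and the right side integrates to $O(\Lambda^{-1}|y|)$.

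{\it Condition (H3).} Let $v_{I,J}$ be the sum of the absolute values of the $d\times d$ minors of $D(\pi_I,\pi_J)$. Each minor is the Jacobian of a map formed from $d$ components of $(\pi_I,\pi_J)$. Where this Jacobian is nonzero the fibers are discrete, hence of bounded cardinality. So (H3) follows from the area formula.

{\it Condition (H4).} For an invertible matrix $\mathbf A$ and $R\ge1$ let $\tilde u=u\mathbf A$ and
\[
E_R=\{t\in\Omega_x:\ |\tilde u'|\le R|\tilde u|^2,\ \ |\tilde u|^3\le R|\tilde u\wedge\tilde u'|\}.
\]
This set has boundedly many components. Let $U$ be one of them. The unit vector $e=\tilde u/|\tilde u|$ satisfies $|e'|=|\tilde u\wedge\tilde u'|/|\tilde u|^2\ge|\tilde u|/R$ on $U$. Its coordinates have boundedly many intervals of monotonicity, so $\int_U|e'|\lc1$. Therefore
\begin{equation}\label{length}
\int_U|\tilde u|\,dt\lc R,\qquad\int_U\big|(\log|\tilde u|)'\big|\,dt\lc R^2 .
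\end{equation}
Let $\Psi(R)$ be the supremum of $|\tilde u(t)|/|\tilde u(t')|$ over all phases in the family, all $x$ and $\mathbf A$, and all segments $[t,t']\subset E_R$ of either orientation. It is definable and nondecreasing, and it is finite by \eqref{length}. Since the structure is polynomially bounded, $\Psi(R)\lc R^C$. By \eqref{length} again,
\begin{equation}\label{loj}
|\tilde u(t)|\lc R^C|\tilde u(t')|,\qquad|U|\,|\tilde u(t)|\lc R^{C+1}\qquad(t,t'\in U).
\end{equation}

Now take intervals as in (H4), with $C_0$ larger than the possible number of components of $E_R$. Let $\Gamma$ be the largest value of $v_{I,J}/(v_Iv_J)^{1/2}$ over pairs of them. Since $v_{I,J}\ge\max\{v_I,v_J\}$, we have $\Gamma\ge1$ and $v_{I,J}\le\Gamma^2\min\{v_I,v_J\}$.

Take $\mathbf A=D\pi_{I_1}(x)^{-1}$. By Cramer's rule, for each of our intervals $J$ the matrix $D\pi_J(x)\mathbf A$ and its inverse have entries of modulus at most $\Gamma^2$. Its first two rows therefore satisfy, at $t_J$,
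\[
\Gamma^{-2}\lc|J||\tilde u|\lc\Gamma^2,\qquad|J|^2|\tilde u'|\lc\Gamma^2,\qquad|J|^3|\tilde u\wedge\tilde u'|\gc\Gamma^{-4}.
\]
So all the centers lie in $E_R$ with $R=C\Gamma^{10}$, and two of them, $t_I$ and $t_J$, lie in the same component $U$. By \eqref{loj} the ratios $|I|/|J|$, $|J|/|I|$ and $|U|/|I|$ are $O(\Gamma^{C'})$. Hence $L\le\Delta(I,J)\lc\Gamma^{C''}$, which is (H4).
\end{proof}

For the endpoint we need a precise lower bound for two of the minors. When $\phi$ is smooth on a cube, or on all of $\R^{d+1}$, define
\begin{multline*}
\Pi_{s,t}(x)=\Big(\partial_t\phi(x,s),\dots,\partial_t^{d-1}\phi(x,s),\\
(d-1)\int_0^1(1-\varsigma)^{d-2}\partial_t^d\phi(x,s+\varsigma(t-s))\,d\varsigma\Big).
\end{multline*}
Put $G(x,s,t)=\det D\Pi_{s,t}(x)$, so that $G(x,s,s)=\tau(x,s)$.

Consider the map formed from the first $d-1$ components of $\pi_I$ and the first component of $\pi_J$. If $t_I\ne t_J$, then by Taylor's formula it is $\Pi_{t_I,t_J}$ followed by an invertible linear map. Its Jacobian has modulus
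\begin{equation}\label{minor}
\cJ_{I,J}(x)=\frac{|I|^{n-d}|J|\,|t_I-t_J|^{d-1}}{(d-1)!}\,|G(x,t_I,t_J)| .
\end{equation}

\begin{lemma}\label{rank}
Let $\phi$ be a polynomial of degree at most $N$, or the restriction of an analytic function to a sufficiently small cube about a given point. There is an $N_1$ such that any $N_1+2$ points of $\Omega_x$ include two, $s$ and $t$, with
\begin{equation}\label{two}
|G(x,s,t)G(x,t,s)|\gc|\tau(x,s)\tau(x,t)| .
\end{equation}
In the polynomial case the constants depend only on $d$ and $N$.
\end{lemma}

\begin{proof}
Let $H(x,s,t)=G(x,s,t)G(x,t,s)$. We claim that for each $z=(x,s)$ there is a complex polynomial $R_z$, of degree at most some fixed $N_1$, with $|H(z,t)|\approx|R_z(t)|$. This is clear if $\phi$ is a polynomial.

In the analytic case let the given point be the origin, and write $H=\sum_kc_k(z)t^k$. The ring of analytic germs is Noetherian, so the ideal generated by the $c_k$ is generated by $c_0,\dots,c_m$ for some $m$. By Krull's intersection theorem, $t^{-m-1}\sum_{k>m}c_kt^k$ lies in the ideal which $c_0,\dots,c_m$ generate among the germs in $(z,t)$. Thus
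\[
H(z,t)=\sum_{k\le m}c_k(z)\big(t^k+t^{m+1}g_k(z,t)\big)
\]
near the origin, with analytic $g_k$. For small $z$, either $H(z,\cdot)=0$, or $H(z,\cdot)/\max_{k\le m}|c_k(z)|$ belongs to a fixed compact set of holomorphic functions on a disc. This set does not contain $0$. By Hurwitz's theorem and a finite covering argument, each of its elements is, on a smaller disc, the product of a polynomial of bounded degree and a function of modulus comparable to $1$. The claim follows.

Given $t_1,\dots,t_{N_1+2}$, consider the matrix with entries
\[
R_{(x,t_i)}(t_j)\big/|\tau(x,t_i)\tau(x,t_j)| .
\]
Its rank is at most $N_1+1$, so it is not strictly diagonally dominant. Its diagonal entries have modulus comparable to $1$. Hence some entry off the diagonal has modulus $\gc1$, which is \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endpt}(i), (ii)]
By splitting the amplitude into finitely many pieces we may assume that Lemma \ref{rank} applies. For polynomials no splitting is needed. In view of Lemma \ref{tameadm} and Proposition \ref{main}, it remains to check (H4$^*$).

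If two of the intervals meet, say $I$ and $J$ with $|I|\le|J|$, then $|\tau(x,t_I)|\approx|\tau(x,t_J)|$ by (H1), and $\Delta(I,J)\approx|J|/|I|$. Therefore
\begin{equation}\label{nested}
v_J\approx\Delta(I,J)^{n/2}(v_Iv_J)^{1/2},
\end{equation}
which suffices. If the intervals are disjoint, choose $I,J$ whose centers satisfy \eqref{two}. Since $|t_I-t_J|\ge|I\vee J|/2$, formula \eqref{minor} gives
\begin{equation}\label{disjoint}
\cJ_{I,J}\cJ_{J,I}\gc\Delta(I,J)^{d-1}v_Iv_J .
\end{equation}
As $v_{I,J}\ge\max\{v_J,\cJ_{I,J},\cJ_{J,I}\}$, condition (H4$^*$) follows.
\end{proof}

\section{Proof of Theorem \ref{smooth}}\label{smoothsec}

We show that strong admissibility survives a perturbation which is small compared with a power of the torsion. The point is that the constant does not depend on the size of the torsion. Objects attached to a polynomial $\phi^\circ$ carry the superscript $\circ$.

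\begin{lemma}\label{perturb}
Given $N$ and $B$, there are $\kappa_0>0$ and $C_0$ with the following property. Let $0<\kappa\le\kappa_0$, and let $\phi^\circ$ be a real polynomial of degree at most $N$ with coefficients bounded by $B$. Let $\phi$ be smooth and real on an open cube $Q'=X\times I_0\subset Q$, with
\[
\|\phi-\phi^\circ\|_{C^{d+3}(Q')}\le\kappa^{2d+5}.
\]
Then $\phi$ is strongly $C_0$-admissible on $\Omega=\{(x,t)\in Q':|\tau^\circ(x,t)|>\kappa\}$.
\end{lemma}

\begin{proof}
The pairs $(\Omega,\phi^\circ)$ form a semialgebraic family. We use the sets $S_x$ constructed for them in Lemma \ref{tameadm}; note that $\delta_x\le1$ on $\Omega_x$. When $\phi^\circ$ is replaced by $\phi$, the functions $\tau$, $\partial_t\tau$ and $G$ change by $O(\kappa^{2d+5})$. By Cramer's rule the coefficients $c_{kj}$ change by $O(\kappa^{2d+3})$ on $\Omega$. So $|\tau|\approx|\tau^\circ|$ on $\Omega$, and (H1), \eqref{fuchs} and \eqref{tangent} hold for $\phi$. Also
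\begin{equation}\label{inv}
|D\Pi^\circ_{t,t}(x)\xi|\gc\kappa|\xi|\qquad\text{on }\Omega .
\end{equation}

{\it Condition (H2) for $|I|\ge\kappa^2$.} By \eqref{inv}, $|D\pi_I^\circ\xi|\gc\kappa^{2d+1}|\xi|$ on $X_I(\Lambda)$. Hence
\[
|D\pi_I\xi-D\pi^\circ_I\xi|\lc\kappa^4|D\pi^\circ_I\xi| .
\]
Take the sets and paths given by Lemma \ref{paths} for $\pi_I^\circ$, and integrate this inequality along a path. For small $\kappa_0$ we get $|y|\approx|y^\circ|$, and the image of the path under $\pi_I$ has length $O(|y|)$. Now integrate \eqref{tangent} as before.

{\it Condition (H2) for $|I|<\kappa^2$.} Apply Lemma \ref{paths} to $\Pi^\circ=\Pi^\circ_{t_I,t_I}$ on $X_I(\Lambda)$. By \eqref{inv}, two points of the same set satisfy $|\Pi^\circ(x)-\Pi^\circ(x')|\gc\kappa|x-x'|$. The same holds for $\Pi=\Pi_{t_I,t_I}$, because $\Pi-\Pi^\circ$ has Lipschitz constant $O(\kappa^{2d+5})$ on $X$. Thus $|y|\gc|I|^d\kappa|x-x'|$. By Taylor's formula,
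\[
\|\psi'-P_y\|_{C^{d+1}}\lc|I|^{d+1}|x-x'|\lc\kappa^{-1}|I||y|\le|I|^{1/2}|y|\le\Lambda^{-1/2}|y| .
\]

{\it Condition (H3).} Fix $s,t\in I_0$, and write $\Pi=\Pi_{s,t}$. We claim that the equation $\Pi(x)=y$ has at most $N^d$ solutions $x\in X$ with $|G(x,s,t)|\ge\kappa^3$.

At such a solution, $\|D\Pi^\circ(x)^{-1}\|\lc\kappa^{-3}$. On the ball of radius $\kappa^4$ about $x$ we have $D\Pi^\circ=D\Pi^\circ(x)+O(\kappa^4)$. The derivative $D\Pi$ obeys the same formula on the convex part of this ball that lies in $X$. So $x$ is the only solution in the ball. Since $|\Pi^\circ(x)-y|\lc\kappa^9$, the inverse function theorem gives a nondegenerate solution of $\Pi^\circ=y$ within $O(\kappa^6)$ of $x$. Different points $x$ give different solutions, and the claim follows from B\'ezout's theorem.

Define
\[
v_{I,J}=v_I+v_J+\cJ_{I,J}\,\chi_{\{|G(x,t_I,t_J)|\ge\kappa^3\}}+\cJ_{J,I}\,\chi_{\{|G(x,t_J,t_I)|\ge\kappa^3\}}.
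\]
The claim and the area formula give (H3). For the terms $v_I$ and $v_J$ we use the claim with $s=t$, where $|G|=|\tau|\ge\kappa/2$.

{\it Condition (H4$^*$).} If two of the intervals meet, use \eqref{nested}. Otherwise Lemma \ref{rank} gives two centers $s,t$ which satisfy \eqref{two} for $\phi^\circ$. The right side of \eqref{two} exceeds $\kappa^2$, and $G^\circ$ is bounded. So both $|G^\circ(x,s,t)|$ and $|G^\circ(x,t,s)|$ are $\gc\kappa^2$. The corresponding values of $|G|$ are then comparable to these, and exceed $\kappa^3$. Hence \eqref{disjoint} holds for $\phi$, and both minors occur in $v_{I,J}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{smooth}]
The negative statements were proved in \S\ref{lower}. After multiplying $\phi$ by a constant we may assume that $|\tau|\le1$ on $Q$. There is a smooth function $g$, supported in $\{1/2\le|z|\le2\}$, such that
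\[
|z|^\beta=|z|^{1/q}\sum_{k\ge0}2^{-k(\beta-1/q)}g(2^kz),\qquad|z|\le1 .
\]
Fix $\eta>0$ with $\eta(d+1)<\beta-1/q$, and then $N$ with $\eta(N-d-2)\ge2d+5$. Let $B$ bound the coefficients of the Taylor polynomials of $\phi$ of degree $N$ at points of $Q$. Let $\kappa_0$ be as in Lemma \ref{perturb}, and sufficiently small.

For $k\ge0$ put $\kappa=2^{-k}\kappa_0$. Divide $Q$, up to a null set, into $O(2^{k\eta(d+1)})$ open cubes $Q'$ of side at most $c\kappa^\eta$. If $c$ is small, Lemma \ref{perturb} applies on each $Q'$, with $\phi^\circ$ the Taylor polynomial at its center. The function $g(2^k\tau)\chi_{Q'}$ vanishes outside the set $\Omega$ of that lemma. Its variation in $t$ is
\[
\lc1+2^k\int_{\{t\in I_0:\,|\tau^\circ|\le2^{2-k}\}}\big(|\partial_t\tau^\circ|+\kappa\big)\,dt\lc1,
\]
because $\tau^\circ(x,\cdot)$ is a polynomial of bounded degree. So $a\,g(2^k\tau)\chi_{Q'}$ is a bounded multiple of an element of $\fA_\rho$.

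Apply Proposition \ref{main} to $\la\phi$ and this amplitude. For $q>q_d$ we use part (iii). For $q=q_d$ we use part (i), with $w=\la^d\kappa/2$ and $R=2/\kappa$. Since $L^{q,\infty}$ is normable, in both cases the norm of $T^\beta_\la$ is
\[
\lc\la^{-d/q}\sum_{k\ge0}(1+k)\,2^{-k(\beta-1/q)+k\eta(d+1)}\lc\la^{-d/q}.\qedhere
\]
\end{proof}

\appendix
\section{Two lemmas on definable families}

\begin{proof}[Proof of Lemma \ref{logder}]
By cell decomposition we can choose $S$ so that, on each component of the complement of $S$ in the domain, one of two things happens. Either $g=0$, or $g$ has no zeros and $g'/g$ is monotone and does not change sign. Only the second case matters.

Put $\delta=\dist(t,S)$ and $R(g,t)=\delta|g'(t)/g(t)|$. Let $V(g,t)$ be the ratio of the maximum to the minimum of $|g|$ on $[t-\delta/2,t+\delta/2]$. On one half of this interval $|g'/g|\ge R(g,t)/\delta$, so $V\ge e^{R/2}$. Suppose that $R$ were unbounded on the family. Then
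\[
z\mapsto\inf\{V(g,t):R(g,t)\ge z\}
\]
would be a finite definable function that is at least $e^{z/2}$. This is impossible in a polynomially bounded structure.
\end{proof}

\begin{proof}[Proof of Lemma \ref{paths}]
The fibers of $F|_X$ are discrete and definable, hence finite. Take a cell decomposition, with parameters, of $\{(F(x),x):x\in X\}$. It expresses $X$ as a union of boundedly many sets $\xi(Y)$. Here $Y\subset\R^d$ belongs to a definable family, $\xi$ is continuous on $Y$, and $F\circ\xi$ is the identity.

Split each $Y$ by the theorem of Kurdyka and Parusi\'nski quoted in \S\ref{prelim}. Near each point of $Y$, the map $\xi$ agrees with a smooth local inverse of $F$. It therefore lifts the paths provided by that theorem to piecewise $C^1$ paths in $X$.
\end{proof}

\end{document}
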